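\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\H{{\mathcal H}}
\def\Kill{{\mathcal A}_{\H}}
\def\Kdeg{{\mathcal A}_{\H}^{deg}}
\def\fa{{\mathfrak a}}
\def\M{{\mathcal M}}
\def\R{{\mathbb R}}
\def\One{{\bf 1}}
\def\etaf{\boldsymbol{\eta}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Multiple Killing Horizons: Normal Form and Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the local form of all smooth spacetimes in which two or more
independent Killing vectors share a degenerate horizon. No field equations are
assumed, and common fixed points are included. The Killing vectors are always
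equivalent to one of four explicit models, and the metric is given by a closed
formula with free functions. In dimension $n+1$ it follows that a multiple
Killing horizon of the largest order $n+1$ forces constant curvature nearby, and
that a $\Lambda$-vacuum spacetime with $n$ degenerate generators is locally
(anti-)de Sitter or a plane wave. If the horizon has a compact cut, the timelike
convergence condition allows only one degenerate generator. In four-dimensional
$\Lambda$-vacuum, two degenerate generators and a compact cut force the metric to
be de Sitter near the cut. In dimension twenty we construct $\Lambda$-vacuum
spacetimes with fully degenerate multiple Killing horizons and compact cuts.
\end{abstract}

\section{Introduction}

A null hypersurface can be a Killing horizon for several linearly independent
Killing vectors at once. Mars, Paetz and Senovilla \cite{MPS1} called such
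hypersurfaces \emph{multiple Killing horizons} (MKHs) and found their algebraic
structure. The Killing vectors sharing a horizon form a Lie algebra, whose
dimension $m$ is the \emph{order}. Those with zero surface gravity form an Abelian
subalgebra of dimension $m$ (the \emph{fully degenerate} case) or $m-1$. In
spacetime dimension $n+1$ the order is at most $n$ in the first case and $n+1$ in
the second. That paper also derives a necessary condition on the cuts, the master
equation, and classifies the MKHs of maximally symmetric spacetimes.

Which spacetimes contain an MKH? Two partial answers are known. In \cite{MPS2} the
problem is solved for near horizon geometries, away from the zeros of the
generators. When $m\geq3$ their cuts are warped products with fibres of constant
curvature, and the near horizon limit does not depend on the generator used. In
\cite{MPS3} the $\Lambda$-vacuum equations are imposed. There the master equation
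is shown to be sufficient on a bifurcation surface, extra Killing vectors are
found when $m\geq3$, and a family of characteristic data producing fully
degenerate horizons is constructed. Neither paper describes the general spacetime
around a fully degenerate MKH, which the near horizon limit does not determine.

We give that description in Theorem \ref{th:main}. Around \emph{any} point of a
horizon with $p\geq2$ degenerate generators, the metric is
\[
g=\Omega\,g_0+c_{IJ}\,\theta^I\theta^J+2c_{IA}\,\theta^I dy^A+h_{AB}\,dy^Ady^B .
\]
Here $g_0$ is a metric of constant curvature, the $\theta^I$ are explicit one-forms,
and the coefficients are arbitrary smooth functions of $n+1-p$ variables, subject
only to the signature condition. This covers every fully degenerate MKH and every
MKH of order at least three. The idea is that the orbits of the generators, which
collapse on the horizon, still define a smooth foliation. The affine coordinates of
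the orbits, suitably rescaled, extend smoothly across the horizon, and smoothness
of the metric forces them to map it onto a quadric.

Section \ref{sec:basics} collects the basic facts and Section \ref{sec:normal}
proves the normal form. In Section \ref{sec:nhg} we show that a spacetime with a
non-fully degenerate MKH of order $m\geq3$ is, near generic horizon points, a warped
product with an $m$-dimensional fibre of constant curvature. In particular the bound
$m\le n+1$ of \cite{MPS1} is attained only when the curvature is constant near the
horizon. Section \ref{sec:max} finds all $\Lambda$-vacuum spacetimes with $n$
degenerate generators. Section \ref{sec:compact} treats compact cuts and
Section \ref{sec:examples} contains examples. A lemma on invariant functions is
proved in the Appendix.

Several related ideas should be mentioned. Warped products with fibres of constant
curvature also arise from families of null geodesic hypersurfaces \cite{Zeghib} and
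from Hessian equations with several solutions \cite{HPW}. Nomizu \cite{Nomizu} showed
that left-invariant Lorentzian metrics on the groups with the non-Abelian algebras of
\cite{MPS1} have constant curvature, which is the homogeneous counterpart of our
statement for $m=n+1$. Uniqueness theorems near a compact cut of a degenerate horizon
are proved in \cite{KatLuc} for analytic metrics and in \cite{Zhou} for smooth ones.
They assume a generator without zeros, and we shall see that none exists when
$p\geq2$. Our argument in Section \ref{sec:compact} adapts the light cone estimates
familiar from Gowdy spacetimes \cite{Moncrief}.

\subsection{Notation}
$(M,g)$ is a smooth, connected, oriented and time-oriented Lorentzian manifold of
dimension $n+1\geq3$ and signature $(-,+,\dots,+)$. We write $\etaf=g(\eta,\cdot)$
and $|\nabla f|^2=g(\nabla f,\nabla f)$, which may have either sign. Products of
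one-forms are symmetric. The $\Lambda$-vacuum equations are written
$\Ric=\lambda g$, with $\lambda=2\Lambda/(n-1)$. The index ranges are
\[
i,j=1,\dots,p,\qquad a,b=1,\dots,p-1,\qquad I,J=0,\dots,p,\qquad A,B=1,\dots,n-p .
\]
A \emph{cut} is a spacelike submanifold of co-dimension two in $M$, without boundary,
contained in the horizon.

\section{Multiple Killing Horizons: Basics}\label{sec:basics}

A Killing horizon of a Killing vector $\xi$ is an embedded null hypersurface on
which $\xi$ is null, tangent and nowhere zero. Its surface gravity is defined by
$\nabla_\xi\xi=\kappa_\xi\xi$. An embedded null hypersurface $\H$ is an MKH if at
least two independent Killing vectors have Killing horizons with the same closure
as $\H$. Such vectors are called \emph{generators}. Together with zero they form
a Lie algebra $\Kill$. We use the following facts from \cite{MPS1}.
\begin{itemize}
\item A generator is normal to $\H$ at every point of $\H$, and it is non-zero on a
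dense subset of $\H$. Its surface gravity is constant.
\item The elements with zero surface gravity form an Abelian subalgebra $\Kdeg$ of
co-dimension at most one, and $[\xi,\eta]=-\kappa_\xi\eta$ for $\xi\in\Kill$,
$\eta\in\Kdeg$.
\item For $\eta\in\Kdeg$, the function $g(\eta,\eta)$ and its differential vanish on $\H$.
\end{itemize}
Fix a subspace $\fa\subset\Kdeg$ of dimension $p\geq2$. For a basis $\{\eta_i\}$ put
$G_{ij}=g(\eta_i,\eta_j)$. By polarization $G_{ij}$ vanishes to second order on $\H$.
A tensor is called \emph{invariant} if its Lie derivatives along $\fa$ vanish.

\begin{definition}
A point $o\in\H$ is {\bf singular} if all elements of $\fa$ vanish at $o$, and
{\bf regular} otherwise.
\end{definition}

\begin{lemma}\label{lem:jet}
Let $k$ be a nowhere zero normal field of $\H$ near $o$. Let $\eta\in\fa$ vanish at
$o$, and write $\eta=fk$ on $\H$. Then $df|_o=g(e,\cdot)$ on $T_o\H$ for some
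$e\in T_o\H$, and
\begin{equation}\label{jet}
\nabla_Y\eta=g(e,Y)\,k-g(k,Y)\,e\qquad\forall\,Y\in T_oM .
\end{equation}
The map $\eta\mapsto e \bmod k$ is linear and injective.
\end{lemma}
\begin{proof}
We may assume $\eta\ne0$. Write $\nabla_kk=\kappa k$. From $\nabla_\eta\eta=0$ we get
$k(f)+\kappa f=0$ where $f\neq0$, hence on all of $\H$ near $o$. So $k(f)=0$ at $o$,
and $e$ exists. Both sides of (\ref{jet}) are skew-symmetric endomorphisms, and they
agree on the hyperplane $T_o\H$. They are therefore equal. If $e\in\R k$ then $\eta$
and $\nabla\eta$ vanish at $o$, so $\eta=0$.
\end{proof}

Since $T_o\H/\R k$ has dimension $n-1$, we recover $p\le n$. We also see that there
are no singular points when $p=n$.

\section{Multiple Killing Horizons: the normal form}\label{sec:normal}

\subsection{The models}
On $\R^{n+2}$ take coordinates $(u,v,X^i,y^A)$ and set $X^0:=1$. Let
$Q=q_{IJ}X^IX^J$, with $q_{IJ}$ symmetric, be one of the polynomials
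\begin{equation}\label{Q}
Q_\epsilon=\sum_{a}(X^a)^2+\epsilon\,(X^p)^2+2X^p\quad(\epsilon=1,0,-1),\qquad
Q_*=\sum_i(X^i)^2-y^1 ,
\end{equation}
the last one for $p\le n-1$. The \emph{regular models} $\M_\epsilon$ and the
\emph{singular model} $\M_*$ are the germs at the origin of the hypersurfaces
\[
2uv+Q=0 .
\]
Coordinates are $(u,v,X^a,y^A)$ on $\M_\epsilon$ and
$(u,v,X^i,y^2,\dots,y^{n-p})$ on $\M_*$. On each model define
\begin{equation}\label{model}
\eta_i=q_{iJ}X^J\partial_v-u\,\partial_{X^i},\qquad
\theta^I=u\,dX^I-X^Idu,\qquad g_0=2\,du\,dv+q_{ij}\,dX^idX^j .
\end{equation}
Note that $\theta^0=-du$. The $\eta_i$ are tangent to the model and commute. They
preserve $u$, $y^A$, $\theta^I$ and $g_0$. On $\M_\epsilon$, the tensor $g_0$ is the
pull-back of the $(p+1)$-dimensional Lorentzian metric of constant curvature
$\epsilon$. On $\M_*$ it is the pull-back of the flat metric in $p+2$ dimensions.
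Direct substitution, with $v=-Q/2u$, gives
\begin{gather}
\theta^J(\eta_i)=-u^2\delta^J_i,\qquad g_0(\eta_i,\cdot)=-q_{iJ}\theta^J,\label{contr}\\
u^2g_0=q_{IJ}\,\theta^I\theta^J-u\,du\,dq_{00}.\label{syzygy}
\end{gather}

\begin{theorem}\label{th:main}
Let $\H$ be an MKH, let $\fa\subset\Kdeg$ have dimension $p\geq2$, and let $o\in\H$.
There are a basis of $\fa$ and a diffeomorphism from a neighbourhood of $o$ onto a
neighbourhood of the origin in a model, such that $o$ is the origin, $\H=\{u=0\}$,
the basis is $\{\eta_i\}$ of (\ref{model}), and
\begin{equation}\label{normal}
g=\Omega\,g_0+c_{IJ}\,\theta^I\theta^J+2c_{IA}\,\theta^Idy^A+h_{AB}\,dy^Ady^B
\end{equation}
with $\Omega,c_{IJ},c_{IA},h_{AB}$ smooth functions of $(u,y)$. The model is some
$\M_\epsilon$ if $o$ is regular and $\M_*$ if $o$ is singular. At the origin
$\Omega>0$ and $(h_{AB})$ is positive definite, where in $\M_*$ the latter condition
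refers to $A,B\geq2$.

Conversely, for any smooth functions with these two positivity properties,
(\ref{normal}) is a Lorentzian metric near the origin, and $\{u=0\}$ is an MKH with
degenerate generators $\eta_1,\dots,\eta_p$.
\end{theorem}

We first put the Killing vectors into normal form and then determine the metric.

\subsection{The Killing vectors}

\begin{lemma}\label{lem:action}
Near $o$, the pair $(\fa,\H)$ is equivalent to the pair
$({\rm span}\{\eta_i\},\{u=0\})$ of a model.
\end{lemma}
\begin{proof}
Suppose first that $o$ is singular. By Lemma \ref{lem:jet} there is a basis of $\fa$
whose vectors $e_i$ are orthonormal. Complete $k,e_i$ to a null frame
$\ell,k,e_i,e'_2,\dots,e'_{n-p}$ with $g(k,\ell)=1$, and let
$(u,v,X^i,y^2,\dots,y^{n-p})$ be the associated normal coordinates. A Killing vector
vanishing at $o$ is linear in these coordinates, so (\ref{jet}) gives
$\eta_i=X^i\partial_v-u\partial_{X^i}$. These fields are independent where $u\neq0$
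and parallel on $\H$. Hence $\H=\{u=0\}$ near $o$. With $y^1:=2uv+\sum(X^i)^2$ this is
$\M_*$.

Now let $o$ be regular. Choose the basis so that $\eta_a(o)=0$ and $\eta_p(o)\ne0$.

\emph{Step 1: a smooth foliation.} On $\H$ we have $\eta_a=F_a\eta_p$. Extend the
functions $F_a$ smoothly off $\H$, and let $u$ be a defining function of $\H$. The
fields
\[
Z_a=(\eta_a-F_a\eta_p)/u
\]
are smooth. For $x\in\H$, apply Lemma \ref{lem:jet} at $x$ to the Killing vectors
$\eta_a-F_a(x)\eta_p$ and differentiate $uZ_a$ transversally. Modulo $k$, we find that
$Z_a(x)$ is a non-zero multiple of the corresponding vector $e$. So the $Z_a$ are
tangent to $\H$ and independent modulo $k$. Thus $Z_a$ and $\eta_p$ span a smooth
distribution $\mathcal D$ of rank $p$, tangent to $\H$. Off $\H$ it is spanned by the
commuting fields $\eta_i$, so it is involutive everywhere by continuity.

Work in a Frobenius chart. Its plaques are the level sets of functions $(u,y^A)$
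vanishing at $o$, where $u$ may be chosen as a defining function of $\H$. From now
on we use this $u$ in the definition of $Z_a$. The invariant functions are exactly the
functions of $(u,y)$.

\emph{Step 2: the functions $X^j$.} Define smooth one-forms $\beta^j$ along the plaques
by
\[
\beta^j(\eta_p)=-u\delta^j_p,\qquad \beta^j(Z_a)=-\delta^j_a+F_a\delta^j_p .
\]
Then $\beta^j(\eta_i)=-u\delta_i^j$. Hence the $\beta^j$ are closed on the plaques with
$u\neq0$, and by continuity on all plaques. The Poincar\'e lemma with parameters
provides smooth functions $X^j$ with $X^j(o)=0$ and
\begin{equation}\label{affine}
\eta_i(X^j)=-u\,\delta_i^j .
\end{equation}
The common kernel of $du,dy^A,dX^j$ at $o$ is $\R k$. The forms
$\theta^j=u\,dX^j-X^jdu$ are invariant, and $\theta^j(\eta_i)=-u^2\delta^j_i$.

\emph{Step 3: a quadric.} The functions $\Gamma_{ij}=G_{ij}/u^2$ are smooth and
invariant. The smooth invariant one-form $\etaf_i+\Gamma_{ij}\theta^j$ annihilates
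$\mathcal D$. Therefore
\[
\etaf_i=-\Gamma_{ij}\theta^j+b_i\,du+b_{iA}\,dy^A ,
\]
where $b_i,b_{iA}$ are smooth functions of $(u,y)$. On $\H$ the form $\etaf_i$ is
proportional to $du$, so there
\[
\etaf_i=f_i\,du,\qquad f_i=\Gamma_{ij}X^j+b_i,\qquad F_a=f_a/f_p .
\]
It follows that $f_j\,dX^j$ annihilates $Z_a$ and $\eta_p$ on $\H$. On the plaque
through $o$ this form is half the differential of
\[
Q(X):=\Gamma_{ij}(o)X^iX^j+2b_i(o)X^i ,
\]
so $Q(X)=0$ on that plaque. Moreover $b_a(o)=0$ and $b_p(o)\neq0$, and the matrix
$\Gamma_{ab}(o)=g(Z_a,Z_b)|_o$ is positive definite.

\emph{Step 4: the same quadric on all plaques of $\H$.} The gradients $Y^A=\nabla y^A$
commute with $\fa$. They are orthogonal to $\eta_p$, hence tangent to $\H$. So
$Y^A(y^B)$ is invariant, and $Y^A(u)=u\,m^A$ with $m^A$ smooth and invariant. By
(\ref{affine}), $Y^A(X^j)-m^AX^j$ is invariant too. The $Y^A$ are independent modulo
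$\nabla u$, so the matrix $Y^A(y^B)$ is positive definite on $\H$. Multiplying by its
inverse we obtain vector fields $Y_A$ on $\H$ with
\[
Y_A(y^B)=\delta_A^B,\qquad Y_A(X^j)=m_A(y)X^j+d_A^j(y).
\]
For small $y_0$, the time-one flow of $y_0^AY_A$ takes the plaque $y=0$ of $\H$ to the
plaque $y=y_0$. It transforms $X$ into $\varrho(y_0)X+\tau(y_0)$, where the scalar
$\varrho$ and the vector $\tau$ are smooth, $\varrho(0)=1$ and $\tau(0)=0$. These flows
sweep out a neighbourhood of $o$ in $\H$. Replace $(u,X)$ by
\[
\bigl(u/\varrho(y),\ (X-\tau(y))/\varrho(y)\bigr).
\]
This preserves (\ref{affine}), and now $Q(X)=0$ on $\H$ near $o$.

\emph{Step 5: the coordinate $v$.} A linear change of the $X^j$, with the dual change
of the basis of $\fa$, preserves (\ref{affine}). By completing squares in the $X^a$
and rescaling, we make $Q$ a positive multiple of some $Q_\epsilon$. The function
$v:=-Q_\epsilon(X)/2u$ is smooth, and (\ref{affine}) gives $\eta_i(v)=q_{iJ}X^J$.
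Adding a constant multiple of $u$ to $X^p$ we arrange $v(o)=0$. Since $\eta_p(v)=1$ at
$o$, the map $(u,v,X,y)$ has injective differential there. It is thus a local
diffeomorphism onto $\M_\epsilon$, and it takes $\eta_i$ to the field in (\ref{model}).
\end{proof}

\subsection{The metric}
Let $\mathcal R$ be the ring of germs of smooth invariant functions on a model. It
consists of the smooth functions of $(u,y)$. For $\M_\epsilon$ this was seen in
Step 1, and for $\M_*$ it is Lemma \ref{lem:functions} in the Appendix. An element of
$\mathcal R$ that vanishes on $\H$ lies in $u\mathcal R$, because its quotient by $u$
is smooth and invariant.

\begin{lemma}\label{lem:tensors}
Every smooth invariant symmetric two-tensor on a model belongs to the
$\mathcal R$-module $\mathcal N$ generated by $g_0$ and the products of the forms
$\theta^I,dy^A$.
\end{lemma}
\begin{proof}
The exterior product of all the $\theta^I$ and $dy^A$ is $u^{p+1}$ times a volume
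form. Off $\H$ these forms are an invariant coframe. Hence any smooth invariant tensor
$E$ satisfies $u^{2p+2}E\in\mathcal N$. It suffices to prove that an element of
$\mathcal N$ which vanishes at all points of $\H$ lies in $u\mathcal N$, for we can then
cancel the factors $u$ one at a time.

Write such an element as the right-hand side of (\ref{normal}). On $\H$ the forms
$\theta^I,dy^A$ annihilate $\partial_v$, while $g_0(\partial_v,\cdot)=du$. So
$\Omega=0$ on $\H$. Also $\theta^I=-X^Idu$ on $\H$, and $du,dy^A$ are independent at
regular points. Consequently
\[
h_{AB}=0,\qquad c_{IA}X^I=0,\qquad c_{IJ}X^IX^J=0\qquad\mbox{on }\H .
\]
Fix $y$, with $y^1>0$ in the singular model. The coefficients are then constants,
while $X$ runs over an open piece of the smooth quadric $Q=0$. The matrix $q_{IJ}$
has rank $p+1\geq3$, so $Q$ is irreducible. A polynomial of degree at most two that
vanishes on this piece is therefore a constant multiple of $Q$. As $q_{11}=1$, we get
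$c_{IA}=0$ and $c_{IJ}=c_{11}q_{IJ}$ on a dense subset of $\H$, hence on $\H$. So, modulo
$u\mathcal N$, our element equals $c_{11}q_{IJ}\theta^I\theta^J$. This belongs to
$u\mathcal N$ by (\ref{syzygy}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Lemmas \ref{lem:action} and \ref{lem:tensors} give (\ref{normal}). At the origin
$\theta^i=0$, and also $dX^p=0$ in $\M_\epsilon$ and $dy^1=0$ in $\M_*$. There
$g(\partial_v,\cdot)=\Omega\,du$, and the form induced on $\ker du$ is
$\Omega\,q_{ij}dX^idX^j+h_{AB}dy^Ady^B$. The metric is Lorentzian exactly when
$\Omega\ne0$ and this form is positive definite modulo $\partial_v$. This is the stated
condition.

For the converse, (\ref{normal}) is invariant, and (\ref{contr}) yields
\begin{equation}\label{data}
\etaf_i=-\Omega\,q_{iJ}\theta^J-u^2(c_{iJ}\theta^J+c_{iA}dy^A),\qquad
G_{ij}=u^2\,(\Omega\,q_{ij}+u^2c_{ij}).
\end{equation}
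On $\{u=0\}$ we have $\etaf_i=\Omega\,q_{iJ}X^Jdu$. So each $\eta_i$ is normal and
tangent there, and non-zero on a dense subset. Its surface gravity vanishes because
$G_{ii}=O(u^2)$.
\end{proof}

\begin{corollary}\label{cor:type}
Each connected component of $\H$ determines a quadratic form $q$ on $\fa$, up to a
positive factor. It is positive definite, positive semi-definite of rank $p-1$, or
Lorentzian, according as $\epsilon=1,0,-1$ at the regular points. In particular
$\epsilon$ is constant on the component. An element $\eta\ne0$ with $q(\eta,\eta)\le0$
has no zeros on it, so singular points occur only for $\epsilon=1$.
\end{corollary}
\begin{proof}
By (\ref{data}), the second derivative of $G_{ij}$ in a direction transversal to $\H$
is a positive multiple of $q_{ij}$ throughout each chart. The ray of this form is thus
intrinsic and locally constant. At the centre of a chart, $q$ is positive definite on
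the elements that vanish there.
\end{proof}

\begin{remark}
The coefficients in (\ref{normal}) are not unique, as (\ref{syzygy}) and the freedom
in the coordinates show. The theorem lists all the metrics. We do not address when two
of them are isometric.
\end{remark}

\section{Non-fully degenerate horizons and near horizon geometries}\label{sec:nhg}

Let $\eta\in\Kdeg$ be non-zero at $o$. In Gaussian null coordinates based on a cut
through $o$ one has $\eta=\partial_V$, $\H=\{R=0\}$ and \cite{KL}
\begin{equation}\label{GNC}
g=2\,dV\Bigl(dR+2R\,s+\frac12R^2H\,dV\Bigr)+\gamma .
\end{equation}
Here $\gamma$, $s$ and $H$ are a metric, a one-form and a function on the cut, depending
on $R$. The near horizon geometry is obtained by setting $R=0$ in them. These
limiting data live on the space of null generators. They are determined by the metric
induced on $\H$ and by the relations
\begin{equation}\label{nhdata}
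d\etaf=2\,\etaf\wedge s,\qquad \nabla d\,g(\eta,\eta)=2H\,\etaf\otimes\etaf
\qquad\mbox{on }\H .
\end{equation}
The next lemma is elementary and holds for any order $m\ge2$.

\begin{lemma}\label{lem:boost}
If $\H$ is not fully degenerate, then near $o$ the metric is isometric to its near
horizon geometry with respect to $\eta$.
\end{lemma}
\begin{proof}
Take $\xi\in\Kill$ with $\kappa_\xi=1$, and subtract a multiple of $\eta$ so that
$\xi(o)=0$. On $\H$ write $\xi=F\eta$. The relation $[\xi,\eta]=-\eta$ gives $\eta(F)=1$.
Base the coordinates on the cut $F=0$, so that $F=V$. The flow of $\xi$ multiplies $V$
by $e^t$ on $\H$. It consists of isometries, so it permutes the transversal null
geodesics and multiplies their parameter $R$ by $e^{-t}$. Hence
$\xi=V\partial_V-R\partial_R$. The Killing equation now says that $\gamma,s,H$ do not
depend on $R$.
\end{proof}

This settles the only case not covered by Theorem \ref{th:main}, that of a non-fully
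degenerate MKH of order two, away from the zeros of $\eta$. We return to $p\geq2$. In a
regular model define the warped product
\begin{equation}\label{gw}
g_w=w(y)^2g_0+h_{AB}(0,y)\,dy^Ady^B,\qquad w^2:=\Omega(0,y).
\end{equation}

\begin{theorem}\label{th:warped}
Let $o$ be a regular point. For every $\eta\in\fa$ with $\eta(o)\ne0$, the near horizon
geometry of $g$ is locally isometric to $g_w$. If $\H$ is not fully degenerate, then $g$
itself is isometric to $g_w$ near $o$.
\end{theorem}
\begin{proof}
The metrics $g$ and $g_w$ induce the same tensor on $\H$. By (\ref{data}), their
one-forms $\etaf$ differ by $O(u)\,du+O(u^2)$, and their norms of $\eta$ differ by
$O(u^3)$. So they have the same data (\ref{nhdata}). The metric $g_w$ has the
non-degenerate generator $v\partial_v-u\partial_u$. Now apply Lemma \ref{lem:boost} to
$g_w$ for the first claim, and to both metrics for the second.
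\end{proof}

The first claim recovers the uniqueness of the near horizon geometry and the warped
structure of the cuts found in \cite{MPS2}. The second claim, with $\fa=\Kdeg$, has the
following consequence, for which no field equations are needed.

\begin{corollary}\label{cor:max}
Near each regular point of a non-fully degenerate MKH of order $m\geq3$, the spacetime
is a warped product with an $m$-dimensional Lorentzian fibre of constant curvature. It
has at least $m(m+1)/2$ local Killing vectors. If $m=n+1$, it has constant curvature
near every point of $\H$.
\end{corollary}

We shall need to pass curvature conditions from $g$ to $g_w$. Recall that the
\emph{timelike convergence condition} is $\Ric(Y,Y)\geq0$ for all timelike $Y$.
The map $\Psi_t(u,v,X,y)=(tu,v/t,X,y)$ preserves $g_0$ and multiplies $\theta^I$ by $t$.
Near the points of $\{v=0\}$ we therefore have
\begin{equation}\label{limit}
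\Psi_t^*g=\Omega\,g_0+t^2c_{IJ}\theta^I\theta^J+2t\,c_{IA}\theta^Idy^A+h_{AB}dy^Ady^B
\ \longrightarrow\ g_w\qquad(t\to0^+),
\end{equation}
where the coefficients are evaluated at $(tu,y)$ and the convergence is smooth. So if $g$
obeys the timelike convergence condition at $o$, then so does $g_w$. If $\Ric=\lambda g$,
the same equation holds for $g_w$ on $\{v=0\}$, and hence everywhere by homogeneity of
the fibres. On vectors tangent to the fibres,
\begin{equation}\label{ricfibre}
\Ric(g_w)=\bigl(p\,\epsilon-w\Delta w-p\,|\nabla w|^2\bigr)\,g_0 ,
\end{equation}
where $\Delta$ and $\nabla$ refer to the base.

\section{The largest number of degenerate generators in $\Lambda$-vacuum}\label{sec:max}

By Theorem \ref{th:main}, the metrics with $p=n$ are
$\Omega(u)g_0+c_{IJ}(u)\theta^I\theta^J$. We now impose the field equations. A
\emph{plane wave} is a metric with a parallel null vector $k$ such that the curvature
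tensor satisfies ${\rm Riem}(Y,Z)=0$ and $\nabla_Y{\rm Riem}=0$ for all $Y,Z\perp k$
(see e.g.\ \cite{GL}). We allow it to be flat.

\begin{theorem}\label{th:einstein}
Let $\Ric=\lambda g$ and $\dim\Kdeg=n$. Near each point of $\H$, the metric has
constant curvature if $\lambda\neq0$, and is a plane wave with wave front $\H$ if
$\lambda=0$.
\end{theorem}
\begin{proof}
On either side of $\H$ use the coordinates $u$ and $T^i=X^i/u$. Then
$\eta_i=-\partial_{T^i}$ and $\theta^i=u^2dT^i$. The components of $g$ depend on $u$ only.
By the first sentence of the proof of Lemma \ref{lem:tensors}, $\sqrt{|\det g|}$ is
$|u|^{n-1}$ times a smooth positive function. Put
$\sigma=\int_0^u\sqrt{|\det g|}\,du$, and let a dot denote $d/d\sigma$. In the
coordinates $(\sigma,T^i)$ we have $\det g=-1$. Jacobi's identity for minors gives
\[
g^{\sigma\sigma}=-\det G,\qquad
g^{\sigma\sigma}g^{jl}-g^{\sigma j}g^{\sigma l}=-(\adj G)^{jl},
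\]
where $\adj G$ is the adjugate matrix. For $\zeta=\partial_{T^i}$ it follows that
$\nabla^\sigma\zeta^j=-\frac12(\adj G\;\dot G)^j{}_i$. The identity
$\nabla_\nu\nabla^\nu\zeta^\mu=-R^\mu{}_\nu\zeta^\nu$ then reads
\[
\frac{d}{d\sigma}\bigl(\adj G\;\dot G\bigr)=2\lambda\,\One .
\]
By (\ref{data}), $\adj G=O(u^{2n-2})$ and $\dot G=O(u^{2-n})$. Their product tends to
zero at $\H$, which fixes the integration constant. Taking also the trace, we obtain
\begin{equation}\label{first}
\adj G\;\dot G=2\lambda\sigma\,\One,\qquad \det G=n\lambda\sigma^2 .
\end{equation}

If $\lambda\neq0$, then $G=|\sigma|^{2/n}G^0$ with $G^0$ constant. Shifting the $T^i$ by
functions of $\sigma$ removes the cross terms and leaves
\[
g=-\frac{d\sigma^2}{n\lambda\sigma^2}+|\sigma|^{2/n}G^0_{ij}\,dT^idT^j .
\]
This has constant curvature $\lambda/n$. By continuity the same holds on $\H$.

If $\lambda=0$, then $\det G=0$, so $\epsilon=0$ by (\ref{data}). The block $G_{ab}$ is
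positive definite for small $u\ne0$. Thus the kernel of $G$ is spanned by a vector
$z=(z^a,1)$, and $z^a\to0$ as $u\to0$. The matrix $\adj G$ is a non-zero multiple of
$z\otimes z$, so (\ref{first}) gives $\dot Gz=0$. Differentiating $Gz=0$ we find
$G\dot z=0$, and therefore $\dot z=0$. Hence $G_{in}=0$ on both sides of $\H$. This means
that $\etaf_n=b(u)\,du$ is closed, so $\eta_n$ is a parallel null vector. Off $\H$,
shifts of the $T^i$ by functions of $u$ bring the metric to the Rosen form
\[
g=-2b(u)\,du\,dT^n+G_{ab}(u)\,dT^adT^b .
\]
So the curvature conditions defining a plane wave hold for $u\neq0$, and by continuity
on $\H$.
\end{proof}

Conversely, it is shown in \cite{MPS1} that these spacetimes do contain horizons with $n$
degenerate generators. The vacuum plane waves given there as examples are thus, locally,
the only non-maximally symmetric $\Lambda$-vacuum spacetimes with this property.

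\section{Multiple Killing Horizons with compact cuts}\label{sec:compact}

In this section $\fa=\Kdeg$, and $S\subset\H$ is a compact connected cut.

\subsection{An obstruction}

\begin{theorem}\label{th:tcc}
If $p\geq2$, then $\epsilon=1$, every degenerate generator has a zero on $S$, and the
timelike convergence condition fails at some point of $S$.
\end{theorem}
\begin{proof}
Suppose that $\eta\in\fa$ has no zero on $S$, and let $\eta'\in\fa$ be independent of it.
On $S$ write $\eta'=F\eta$, and let $x$ be a maximum point of $F$. The Killing vector
$\eta'-F(x)\eta$ vanishes at $x$, and its vector $e$ in Lemma \ref{lem:jet} is orthogonal
to $T_xS$. So $e\in\R k$, which is impossible. Hence every generator has a zero, and
$\epsilon=1$ by Corollary \ref{cor:type}.

Fix $q$ and a $q$-orthonormal basis $\{\eta_i\}$, to be used for the rest of the section.
The basis of any chart differs from it by a constant multiple of an orthogonal matrix.
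By (\ref{data}), in each chart $G=Cu^2(\Omega\One+O(u^2))$ with a constant $C>0$. So near
$S$ there is a smooth invariant defining function $r$ of $\H$ with $r^{2p}=\det G$. Its
sign is fixed by the time orientation of $\nabla r$ on $\H$. We have
\begin{equation}\label{r}
r=\pm\sqrt{C\Omega}\;u\,(1+O(u^2)),\qquad \hat G:=G/r^2=\One+O(r^2),\qquad\det\hat G=1 .
\end{equation}
On $S$ write $\eta_i=f_i\nabla r$. The function $\sum f_i^2$ is smooth on $S$ and
vanishes exactly at the singular points. In a regular chart, (\ref{data}) and (\ref{r})
give
\[
\sum_if_i^2=\Omega\sum_i(q_{iJ}X^J)^2=\Omega\,(Q_1+1)=w^2\qquad\mbox{on }\H .
\]
Take a chart centred at a maximum point $o$ of $\sum f_i^2$. Then $w$ has a local
maximum at $y=0$, so the factor in (\ref{ricfibre}) is at least $p$ at $o$. Thus
$\Ric(g_w)$ is negative on timelike vectors tangent to the fibre. By (\ref{limit}), $g$
violates the timelike convergence condition at $o$.
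\end{proof}

\begin{corollary}\label{cor:tcc}
If the timelike convergence condition holds, in particular in $\Lambda$-vacuum with
$\Lambda\le0$, an MKH with a compact cut has order two and is not fully degenerate. Near
any horizon point where its degenerate generator is non-zero, the spacetime is a near
horizon geometry.
\end{corollary}

\subsection{Rigidity of de Sitter space}

\begin{theorem}\label{th:dS}
Let $\Ric=\lambda g$ and $p\geq\max\{2,n-1\}$. Then $g$ has constant positive curvature
in a neighbourhood of $S$.
\end{theorem}
\begin{proof}
Theorem \ref{th:tcc} gives $\lambda>0$. The case $p=n$ follows from Theorem
\ref{th:einstein}, so let $p=n-1$. We work near $S$ on the side $r>0$. The other side is
treated in the same way, with $-r$ in place of $r$.

\emph{Step 1: reduction to two dimensions.} The orbits with $r>0$ are spacelike and have
co-dimension two. For commuting Killing vectors of an Einstein metric, the twist scalars
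$\star(\etaf_1\wedge\dots\wedge\etaf_p\wedge d\etaf_i)$ are constant, and if they vanish
the planes orthogonal to the orbits are integrable \cite{ER}. Here they vanish on $\H$.
So locally $g=\bar g+G_{ij}dT^idT^j$, where $\bar g$ is a Lorentzian metric on the
two-dimensional space of orbits. With $W=r^p$, the components of the field equations
along the orbits are $\bar\nabla\cdot(WG^{-1}\bar\nabla G)=-2\lambda W\One$. Their trace
and trace-free parts are
\begin{equation}\label{reduced}
\bar\Box W=-p\lambda W,\qquad \bar\nabla\cdot(W\hat G^{-1}\bar\nabla\hat G)=0 .
\end{equation}

We claim that
\begin{equation}\label{gradr}
|\nabla r|^2=-\frac{\lambda}{n}\,r^2+O(r^3).
\end{equation}
In a regular chart write $g_w=dy^2+w^2g_0$. It is Einstein, so $w''=-\lambda w/n$, and
(\ref{ricfibre}) gives $1-w'^2=\lambda w^2/n$. Also $g_0^{-1}(du,du)=-u^2$. By
(\ref{limit}) and (\ref{r}), the limit of $|\nabla r|^2/r^2$ as $u\to0$ is the same
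quotient computed for $g_w$ and the function $wu$. This is $(w'^2-1)/w^2=-\lambda/n$. So
the smooth function $|\nabla r|^2+\lambda r^2/n$ vanishes to third order at the regular
points of $\H$, and by continuity at all of them. This proves (\ref{gradr}). In
particular $\nabla W$ is timelike for small $r>0$, and
\[
\mu:=\frac{W\bar\Box W}{|\nabla W|^2}=\frac np+O(r)>1 .
\]

\emph{Step 2: a transport inequality.} Let $L_\pm$ be the two null vectors of $\bar g$
with $L_\pm(W)=W$. Define
\[
J_\pm=\hat G^{-1}L_\pm(\hat G),\qquad N_\pm=\tr J_\pm^2,\qquad N=\max\{N_+,N_-\}.
\]
The $J_\pm$ are self-adjoint with respect to the positive definite matrix $\hat G$. Hence
$N_\pm\geq0$ and $|\tr J_+J_-|\le N$. For any invariant function $\psi$,
\[
L_+\psi+L_-\psi=\frac{2r\,g(\nabla r,\nabla\psi)}{p\,|\nabla r|^2},\qquad
L_+\psi\;L_-\psi=\frac{r^2|\nabla\psi|^2}{p^2|\nabla r|^2}.
\]
If $\psi$ is $r^2$ times a smooth function, these expressions are $O(r)$ and $O(r^2)$ by
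(\ref{gradr}), so $L_\pm\psi=O(r)$. By (\ref{r}), $N=O(r^2)$. Thus $N$ extends
continuously by zero to $\H$.

Take null coordinates $x^\pm$ for $\bar g$, and write $W_\pm=\partial_\pm W$ and
$P_\pm=\hat G^{-1}\partial_\pm\hat G$. Then $L_\pm=(W/W_\pm)\partial_\pm$ and
$\mu=W\partial_+W_-/(W_+W_-)$. Combining (\ref{reduced}) with the identity
$\partial_+P_--\partial_-P_++[P_+,P_-]=0$ gives
\[
2W\partial_+P_-+W[P_+,P_-]+W_+P_-+W_-P_+=0 .
\]
Multiply by $P_-$ and take the trace. The commutator drops out. Since
$N_-=W^2\tr P_-^2/W_-^2$, we find
\[
L_+(N_-)=(1-2\mu)N_--\tr J_+J_- .
\]
Consequently
\begin{equation}\label{transport}
L_+(N_-)\le2(1-\mu)N_-<0\qquad\mbox{wherever } N=N_->0,
\end{equation}
and likewise with the signs interchanged.

\emph{Step 3: a compact set.} In a singular chart the only $y$-coordinate is now
$\phi:=y^1=2uv+|X|^2$, and the singular points form the null geodesic $u=0$, $X=0$. So $S$
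contains finitely many singular points. For each such point $o$, choose a nearby point $o'$
on the same geodesic and a box of normal coordinates centred at $o'$, as in the Appendix.
Make the choice so that $u$ has the sign of $r$, the box contains $o$, and $v(o)>0$. This
is possible because such boxes have locally uniform size.

Near $o$, the cut $S$ is a graph $v=v_S(X)$. Multiply $v_S$ by a cut-off function which
vanishes near $X=0$ and equals one outside a small ball. This produces a compact cut $S'$
that lies in $\{v=0\}$ near each $o'$. Choose a hypersurface $\mathcal C$, transversal to
$\H$, with $\mathcal C\cap\H=S'$ and $\mathcal C=\{v=0\}$ near each $o'$. For small
$\delta$ the set $\mathcal C_\delta=\mathcal C\cap\{0\le r\le\delta\}$ is compact.

At a regular point of $S'$ some generator is transversal to $\mathcal C$. Near $o'$ we have
$(u,\phi)=(u,|X|^2)$ on $\mathcal C$. So, for small $\delta$, the local projection from
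$\mathcal C$ to the space of orbits is a submersion at every point of $\mathcal C_\delta$
outside the segments $\{v=0,\,X=0\}$. Near those segments its image is $\{\phi\geq0\}$.

\emph{Step 4: the maximum principle.} Suppose that $N$ has a positive maximum on
$\mathcal C_\delta$, at a point $x$. Then $r(x)>0$, and we may label $L_\pm$ so that
$N=N_-$ at $x$. Follow the integral curve of $-L_+$ from the orbit of $x$. Initially $r$
decreases and, by (\ref{transport}), $N_-$ increases strictly. We reach a contradiction if
the curve starts out inside the image of $\mathcal C_\delta$.

This is clear when the projection is a submersion at $x$. Otherwise $x$ lies on one of
the segments, and hence on the light cone $\phi=0$ of $o'$. By the Gauss lemma,
$\nabla\phi=2u\,\partial_u$ at $x$. This vector is null, orthogonal to the orbit, and
increases $r$. So it is a positive multiple of $L_+$ or of $L_-$. In the first case the
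curve stays on the cone. In the second, $L_+(\phi)=g(L_+,\nabla\phi)<0$, because $L_\pm$
are independent null vectors with the same time orientation. The curve then enters
$\{\phi>0\}$. Both cases give the contradiction.

Thus $N=0$ on $\mathcal C_\delta$. So $d\hat G=0$ there, and $\hat G=\One$ on
$\mathcal C_\delta$ by (\ref{r}). Every point with $r>0$ sufficiently close to $S$ has the
same local invariants $(u,y)$ as a point of $\mathcal C_\delta$. Near regular points of $S$
this follows from the submersion property. Near a singular point $o$ it holds because
$u>0$ and $v>0$ imply $\phi>0$. Hence $\hat G=\One$ near $S$ on the side $r>0$.

\emph{Step 5: Birkhoff's argument.} Now $g=\bar g+r^2\sum(dT^i)^2$, and the field
equations are
\[
\Ric(\bar g)-\frac pr\,\bar\nabla dr=\lambda\bar g,\qquad
r\,\bar\Box r+(p-1)|\nabla r|^2=-\lambda r^2 .
\]
In two dimensions the first one implies $\bar\nabla dr=\frac12(\bar\Box r)\bar g$. The
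second then shows that $r^{p-1}(|\nabla r|^2+\lambda r^2/n)$ is locally constant. It tends
to zero at $\H$, so it vanishes. We conclude that
\[
|\nabla r|^2=-\frac\lambda n\,r^2,\qquad \bar\nabla dr=-\frac\lambda n\,r\,\bar g,\qquad
\Ric(\bar g)=\frac\lambda n\,\bar g .
\]
These are the conditions for the warped product to have constant curvature $\lambda/n$.
By continuity the curvature is the same on $\H$.
\end{proof}

\begin{corollary}\label{cor:4d}
In a smooth four-dimensional $\Lambda$-vacuum spacetime, let $\H$ be an MKH with a compact
cut $S$. Then either $\H$ is a non-fully degenerate horizon of order two, or $\Lambda>0$
and the spacetime is locally de Sitter in a neighbourhood of $S$.
\end{corollary}

\section{Examples}\label{sec:examples}

\subsection{The three types}
The conformally flat examples and the plane waves of \cite{MPS1} have $\epsilon=0$. The
Poincar\'e horizon of anti-de Sitter space has $\epsilon=-1$, and the horizons of de Sitter
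space have $\epsilon=1$. In flat space, the null rotations fixing a given null geodesic
realize $\M_*$ along it.

De Sitter space has compact cuts and $p=n$, so the curvature condition in Corollary
\ref{cor:tcc} is needed. For $n\geq4$, the Einstein product $dS_{n-1}\times\mathbb S^2$ has
compact cuts and $n-2$ degenerate generators. So the bound $p\geq n-1$ in Theorem
\ref{th:dS} is sharp.

\subsection{A fully degenerate MKH with compact cuts in $\Lambda$-vacuum}
The products just mentioned are not fully degenerate. We now show that the dichotomy of
Corollary \ref{cor:4d} can also fail because of fully degenerate horizons. The
construction deforms a product along a resonant mode. Deformations of this kind for
horizons with a nowhere zero generator appear in \cite{Zhou}.

\begin{theorem}\label{th:example}
There are analytic twenty-dimensional spacetimes with $\Ric=7g$ containing a fully
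degenerate MKH of order at least seven with cuts
$\mathbb S^6\times\Sigma$, where $\Sigma=Sp(3)/Sp(1)^3$.
\end{theorem}
\begin{proof}
The isotropy representation of the Wallach space $\Sigma$ is the sum of three inequivalent
irreducible four-dimensional modules. Let $h_\alpha$, $\alpha=1,2,3$, be the restrictions to
them of $-1/16$ times the Killing form. The metric $\sum x_\alpha h_\alpha$ has Ricci
eigenvalues \cite{AN}
\[
\rho_\alpha=\frac{8x_\beta x_\gamma+x_\alpha^2-x_\beta^2-x_\gamma^2}{x_1x_2x_3},\qquad
\{\alpha,\beta,\gamma\}=\{1,2,3\}.
\]
Put $x_\alpha=e^{2z_\alpha}$ and consider
\[
g=-dt^2+e^{2z_0(t)}\sum_{i=1}^7(dT^i)^2+\sum_\alpha e^{2z_\alpha(t)}h_\alpha .
\]
The mixed components of its Ricci tensor vanish by symmetry. With a dot for $d/dt$ and
$\Theta=7\dot z_0+4\sum\dot z_\alpha$, the spatial components of $\Ric=7g$ are
\begin{equation}\label{ode}
\ddot z_0+\Theta\dot z_0=7,\qquad \ddot z_\alpha+\Theta\dot z_\alpha+\rho_\alpha=7 .
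\end{equation}
The remaining component is $E:=7-\dot\Theta-7\dot z_0^2-4\sum\dot z_\alpha^2=0$. Given
(\ref{ode}), the Bianchi identity implies $\dot E=-2\Theta E$.

The system (\ref{ode}) is autonomous and analytic in $Y=(\dot z_0-1,z_\alpha,\dot z_\alpha)$,
and $Y=0$ is an equilibrium. Its linearization is
\[
\ddot z_\alpha+7\dot z_\alpha-8z_\alpha-2\sum_\beta z_\beta=0,\qquad
\ddot z_0+14(\dot z_0-1)+4\sum_\beta\dot z_\beta=0 .
\]
Call its matrix $\mathsf A$. The modes with $\sum z_\beta=0$ give the eigenvalues $1$ and
$-8$, each twice. The other eigenvalues are $(-7\pm\sqrt{105})/2$ and $-14$. None is an
integer greater than one.

Let $Y_1\neq0$ be an eigenvector with eigenvalue $1$, and set $u=e^t$ and $Y=u(Y_1+Z)$. The
system becomes $u\,dZ/du=(\mathsf A-\One)Z+u\,\mathsf F(u,Z)$ with $\mathsf F$ analytic.
Since $\mathsf A-\One$ has no positive integer eigenvalue, the Briot--Bouquet theorem
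\cite{GT} provides an analytic solution with $Z(0)=0$. We obtain functions analytic in $u$,
\[
z_\alpha=\nu_\alpha u+O(u^2),\qquad \dot z_0=1+O(u^2),\qquad
\sum\nu_\alpha=0,\quad \nu\neq0 .
\]
As $t\to-\infty$ we have $\Theta\to7$ and $E\to0$. Together with $\dot E=-2\Theta E$ this
forces $E=0$.

Choose the additive constant in $z_0$ so that $e^{2z_0}=u^2\Omega(u)$ with
$\Omega=1+O(u^2)$. On the de Sitter hyperboloid $2uv+|X|^2=1$, $X\in\R^7$, the metric is
$g_0=-du^2/u^2+u^2\sum(dT^i)^2$ with $T^i=X^i/u$. Hence
\[
g=\Omega\,g_0+\frac{\Omega-1}{u^2}\,du^2+\sum_\alpha e^{2z_\alpha}h_\alpha .
\]
This is of the form (\ref{normal}), after a translation of $X$. It extends analytically to a
neighbourhood of $\H=\{u=0\}$ in $dS_8\times\Sigma$, where it is Lorentzian and Einstein. The
horizon has the stated cuts and seven degenerate generators.

Suppose that there were a generator $\xi$ with $\kappa_\xi=1$. From $[\xi,\eta_i]=-\eta_i$ we
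get $\xi(G)=-2G$, that is, $\xi(z_0)=-1$. Then $\xi$ preserves $|\nabla z_0|^2=-\dot z_0^2$,
and $\xi(t)\neq0$. So $\dot z_0\equiv1$, and (\ref{ode}) gives $\Theta\equiv7$. Now $E=0$
implies $\dot z_\alpha\equiv0$, contrary to $\nu\ne0$.
\end{proof}

We do not know the lowest dimension in which such examples exist.

\appendix
\section{Invariant functions at a singular point}

In $\M_*$ write $\phi=y^1=2uv+|X|^2$ and $y'=(y^2,\dots,y^{n-p})$. A \emph{box} is a set
$\{|u|,|v|,|X|,|y'|<\delta\}$.

\begin{lemma}\label{lem:functions}
Let $F$ be a smooth invariant function on a box. Then $F$ is constant on each level set of
$(u,\phi,y')$ with $u\neq0$. Near the origin, $F$ is a smooth function of $(u,\phi,y')$.
\end{lemma}
\begin{proof}
For $u\neq0$, a level set is a graph over
$\{|X|<\delta,\ \bigl|\phi-|X|^2\bigr|<2|u|\delta\}$. This is a ball or a spherical shell, and
it is connected because $p\geq2$. The $\eta_i$ span its tangent spaces, which proves the first
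claim.

In particular the restriction of $F$ to $v=0$ is invariant under $O(p)$ acting on $X$. By
Whitney's theorem on even functions \cite{Whitney}, it equals $F_1(u,|X|^2,y')$ with $F_1$
smooth near the origin. On a smaller box, of size $\delta'$, the invariant function
$F_2=F-F_1(u,\phi,y')$ vanishes where $\phi\geq0$. The closure of the open set $\{\phi>0\}$
contains $\{u=0\}$. So $F_2$ vanishes to infinite order on $\{u=0\}$.

Let $\chi$ be a cut-off function supported in $(-\delta',\delta')$ and equal to one on
$[-\delta'/2,\delta'/2]$. Define
\[
F_3(u,\phi,y')=\chi\Bigl(\frac{\phi}{2u}\Bigr)\,F_2\Big|_{v=\phi/2u,\ X=0}\quad(u\neq0),
\qquad F_3(0,\phi,y')=0 .
\]
Differentiation produces only finite powers of $1/u$, multiplied by derivatives of $F_2$.
Hence $F_3$ is smooth. It vanishes for $\phi\geq0$, as $F_2$ does. At a point with $\phi<0$ and
$|v|<\delta'/2$ we have $2uv\le\phi<0$, so $|\phi/2u|\le|v|$. The first claim then gives
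$F_2=F_3(u,\phi,y')$ there. Thus $F=(F_1+F_3)(u,\phi,y')$ near the origin.
\end{proof}

\end{document}
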